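\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim)\ \emph{#1}\par\medskip}
\def\dd{\hbox{-}}

\title{Tree Independence Number of Even-hole-free Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl showed that $n$-vertex even-hole-free graphs have tree independence number $O(\log^{10} n)$. We give a short proof of their theorem, and improve the bound to $O(\log^5 n)$. The proof replaces the structure theory of even-hole-free graphs by parity arguments. The only result it uses without proof is Menger's theorem.
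\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle with at least four vertices, and a graph is \emph{even-hole-free} if all its holes have odd length. Such graphs contain arbitrarily large cliques, so their treewidth can be large. It is natural to ask how far cliques are the only reason for this.

Tree independence number, introduced by Yolov~\cite{Yolov} and by Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS}, makes the question precise. A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that
\begin{itemize}\setlength\itemsep{0pt}
\item the two ends of each edge lie together in some bag, and
\item the nodes whose bags contain any given vertex form a non-empty subtree.
\end{itemize}
The \emph{tree independence number} of $G$ is the least $k$ for which $G$ has a tree decomposition with no stable set of size $k+1$ inside a bag.

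Sintiari and Trotignon~\cite{ST} constructed $K_4$-free even-hole-free graphs whose treewidth, and hence tree independence number, is $\Omega(\log n)$. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl proved that the treewidth is $O(\log n)$ when the clique number is bounded~\cite{TWXV}. They then proved that the tree independence number is always $O(\log^{10} n)$~\cite{TIIV}. The latter theorem gives quasi-polynomial time algorithms for \textsc{Maximum Weight Independent Set} and several related problems on even-hole-free graphs.

\smallskip\noindent
{\bf Our results.} We give a self-contained proof of the following strengthening of the main theorem of~\cite{TIIV}.

\begin{theorem}\label{main}
There is a constant $c$ such that every even-hole-free graph with $n\ge 2$ vertices has tree independence number at most $c\log^5 n$.
\end{theorem}

Whether the exponent can be lowered to $1$ is not settled here.

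\smallskip\noindent
{\bf Comparison with earlier work.} The plan of the proof comes from~\cite{TIIV}. One finds balanced separators dominated by few vertices, separates pairs of vertices when cliques are small, removes the restriction on cliques, and combines the results.

The second step occupies ten sections of~\cite{TIIV}. It involves star cutsets from wheels and loaded pyramids, tree strip systems, a local-to-global theorem for clique cutsets, and central bags. Here it takes three short arguments, in Sections~\ref{sec:cliques} and~\ref{sec:fans}. The proof in~\cite{TIIV} also imports several substantial results, among them the dominated separator theorem of~\cite{TWXV} and the bisimplicial vertex theorem of~\cite{bisimplicial}. We give a short proof of the first, and deduce from it the edge bound that we need in place of the second.

More recently, Chudnovsky, Codsi, Ajaykrishnan~E~S, Lokshtanov and Maier~\cite{TIVIII} obtained a logarithmic bound for graphs with no three-path-configuration, using a method of Hajebi and Spirkl. That class does not contain all even-hole-free graphs. The method makes the last step of the plan lossless, but takes the separation of pairs as an input. Our last step is a simple version of the same idea. Other borrowed ideas are credited where they are used.

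\smallskip\noindent
{\bf Organization of the paper.} Section~\ref{sec:prelim} contains notation and two standard lemmas, and Section~\ref{sec:outline} describes the argument. The proof occupies Sections~\ref{sec:dom}--\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are to base $2$. We identify an induced subgraph with its vertex set. \emph{All paths are induced}. The length $\ell(P)$ of a path $P$ is its number of edges, and $P$ is \emph{odd} or \emph{even} according to its length. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The largest sizes of a stable set and of a clique in $X$ are $\alpha(X)$ and $\omega(X)$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A set $Z$ \emph{separates} $a$ from $b$ if $a,b\notin Z$ and they lie in different components of $G\setminus Z$.

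Parts (ii) and (iii) of the first lemma are due to Wagon~\cite{Wagon} and Farber~\cite{Farber}.

\begin{lemma}\label{c4}
Let $G$ be a graph with $n\ge1$ vertices and no hole of length four. Then
\begin{enumerate}\setlength\itemsep{0pt}
\item[(i)] the common neighbors of two non-adjacent vertices form a clique;
\item[(ii)] $n\le \binom{\alpha(G)+1}{2}\omega(G)$; and
\item[(iii)] $G$ has at most $n^2$ maximal cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), take a maximum stable set $I$. Each $v\in I$ forms a clique with the vertices whose only neighbor in $I$ is $v$. By (i), the remaining vertices are covered by $\binom{|I|}{2}$ cliques.

For (iii), fix a vertex $v$. A maximal clique $K$ is determined by $K\setminus v$. This set is either a maximal clique of $G\setminus v$ or, by (i), equal to $N(u)\cap N(v)$ for some $u\notin N[v]$. Now use induction on $n$.
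\end{proof}

Let $W\subseteq V(G)$ be given. For $Z\subseteq V(G)$, at most one component of $G\setminus Z$ contains more than half of $W$. We denote it by $B(Z)$, and put $B(Z)=\emptyset$ if there is none. In the latter case $Z$ is \emph{$W$-balanced}. Note that $B(Z')\subseteq B(Z)$ whenever $Z\subseteq Z'$. The second lemma is the Gy\'arf\'as path argument, in the form used in~\cite{CPPT}.

\begin{lemma}\label{gyarfas}
For every graph $G$ and $W\subseteq V(G)$, there is a path $P$, possibly empty, such that $N[P]$ is $W$-balanced.
\end{lemma}

\begin{proof}
We may assume that $B_0=B(\emptyset)$ is non-empty; choose $p_1\in B_0$. Suppose that we have a path $p_1\dd\cdots\dd p_i$ such that $N[p_i]$ meets $B_{i-1}$, and put $B_i=B(N[\{p_1,\dots,p_i\}])$. If $B_i=\emptyset$ we are done. Otherwise $B_i$ is a proper subset of the connected set $B_{i-1}$, so some $p_{i+1}\in B_{i-1}\setminus B_i$ has a neighbor in $B_i$. This vertex is adjacent to $p_i$ and to no earlier vertex, so we can continue.
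\end{proof}

\section{Proof Outline}\label{sec:outline}

The main task is to prove the following.

\begin{theorem}\label{pair}
There is a constant $c_0$ such that, in every $n$-vertex even-hole-free graph, any two non-adjacent vertices are separated by a set $Z$ with $\alpha(Z)\le c_0\log^5 n$.
\end{theorem}

A weighting argument reduces this to bounding the number of internally disjoint paths between non-adjacent vertices $a,b$ in a graph with clique number at most $t=O(\log n)$. Such a graph is sparse. So its vertices can be put into about $\log n$ levels, with each vertex having $O(t)$ neighbors at its own level or above.

Delete $a$ from the paths, and let $X$ be the set of their first vertices. Any path between two vertices of $X$ through the rest of the family is odd, since it is an edge or forms a hole with $a$. This parity condition is all that we remember about $a$.

We choose a small stable set $Y\subseteq X$ with neighbors on almost all the paths, and shorten each path so that it starts at its last vertex in $N(Y)$. The parity condition survives. Since $Y$ is small, almost all the new first vertices lie at a lower level than their neighbors in $Y$. We discard the exceptional paths and repeat. After about $\log n$ rounds no path can remain, and so there were few paths at the start.

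\subsection{Organization of the Proof}

Section~\ref{sec:dom} constructs dominated balanced separators, and Section~\ref{sec:sparse} deduces sparsity from them. Section~\ref{sec:cliques} contains the lemma that keeps $Y$ small, and Section~\ref{sec:fans} carries out the rounds. We prove Theorem~\ref{pair} in Section~\ref{sec:pair}, and Theorem~\ref{main} in Section~\ref{sec:final}.

\section{Dominated separators from holes}\label{sec:dom}

In this section we reprove the dominated separator theorem of~\cite{TWXV} for even-hole-free graphs. Closing a Gy\'arf\'as path into a hole is an idea that also appears, for a different class, in~\cite{wheel}. We first examine how the rest of the graph attaches to a hole.

\begin{lemma}\label{hole}
Let $C$ be a hole in an even-hole-free graph $G$, and let $F$ be a component of $G\setminus N[C]$. Then $N(F)\subseteq N[Y]$ for some set $Y$ with $|Y|\le14$.
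\end{lemma}

\begin{proof}
An \emph{arc} is a sequence of distinct consecutive vertices of $C$, and its length is its number of vertices minus one. Every $u\in N(F)$ lies outside $C$ and has a neighbor in $C$. A \emph{span} of $u$ is an arc that starts and ends at neighbors of $u$ and contains all the neighbors of $u$ in $C$. For a span $I$ of $u$, let $Y(u,I)$ consist of $u$, the ends of $I$, and the neighbors of these ends in $C$. Thus $|Y(u,I)|\le7$. Call $u$ \emph{triangular} if it has exactly two neighbors in $C$ and they are adjacent.

\sta{Let $I$ be a span of $u\in N(F)$, and suppose that $v\in N(F)\setminus N[Y(u,I)]$ has a neighbor in $C\setminus I$. Then exactly one of $u,v$ is triangular.\label{onetriangle}}

Let $r,s$ be the ends of $I$, possibly equal. The vertices $u,v$ are non-adjacent, and every neighbor of $v$ in $C$ is at distance at least two in $C$ from both $r$ and $s$. Leave $I$ at $r$ and follow $C$ to the first neighbor $r'$ of $v$; call this arc $R$. Define an arc $S$ from $s$ to $s'$ in the same way, going in the opposite direction. Let $I'$ be the remaining arc from $s'$ to $r'$. Then $R$ and $S$ have length at least two, and each is the interior of a path from $u$ to $v$.

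Fix a path from $u$ to $v$ with interior in $F$. It forms a hole with every path from $u$ to $v$ with interior in $C$, so all the latter paths have the same parity. Hence $\ell(R)\equiv\ell(S)\pmod 2$, and no two of these paths have anticomplete interiors. If $v$ had a neighbor $z\in I$, then the part of $I$ between $z$ and $s$ would contain the interior of such a path and would be anticomplete to $R$. So $v$ has no neighbor in $I$, and $I'$ is a span of $v$. It follows that $u$ is triangular exactly when $I$ has length one, and likewise for $v$ and $I'$.

In $C$, replace $I$ by $r\dd u\dd s$ if $I$ has length at least two, and replace $I'$ by $r'\dd v\dd s'$ if $I'$ has length at least two. The result is a hole, whose length is congruent modulo $2$ to the number of triangular vertices among $u,v$. This proves~\eqref{onetriangle}.

\medskip
Suppose that the lemma fails. Choose $u_1\in N(F)$ and a span $I_1$ of $u_1$, with $I_1$ as short as possible. Next choose $u_2\in N(F)\setminus N[Y(u_1,I_1)]$ and a span $I_2$ of $u_2$, again as short as possible. Finally choose $u_3\in N(F)\setminus N[Y(u_1,I_1)\cup Y(u_2,I_2)]$. For $i<j$, the vertex $u_j$ has a neighbor in $C\setminus I_i$, since otherwise it has a span shorter than $I_i$. By~\eqref{onetriangle}, each pair from $u_1,u_2,u_3$ contains exactly one triangular vertex, which is impossible.
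\end{proof}

\begin{theorem}\label{dom}
For every even-hole-free graph $G$ and $W\subseteq V(G)$, there is a set $Y$ with $|Y|\le92$ such that $N[Y]$ is $W$-balanced.
\end{theorem}

\begin{proof}
Define the \emph{cost} of $S\subseteq V(G)$ to be the least size of a set $Y$ such that $B(N[Y])$ is disjoint from $N[S]$. Cost is monotone and subadditive, and a single vertex has cost at most one. Let $P$ be as in Lemma~\ref{gyarfas}. If $B(N[Y])$ is disjoint from $N[P]$, then it is empty. So it suffices to show that $P$ has cost at most $92$.

Suppose not. Working from one end of $P$, cut off in turn a subpath $P_1$ of cost $15$, a single vertex, a subpath $P_2$ of cost $31$, and a subpath $P_3$ of cost $15$. The remaining subpath $P_4$ has cost at least $31$.

\sta{Some hole $C$ contains $P_3$ and is anticomplete to $P_1$.\label{goodhole}}

Choose $Y_0$ with $|Y_0|\le30$ such that $B=B(N[Y_0])$ is disjoint from $N[P_1\cup P_3]$. Since $P_2$ and $P_4$ cost more than $30$, the set $B$ meets both $N[P_2]$ and $N[P_4]$. So $P_2\cup B\cup P_4$ is connected, and it is anticomplete to $P_1$. Its only vertices with neighbors in $P_3$ are the last vertex of $P_2$ and the first vertex of $P_4$. A path between these two vertices in $P_2\cup B\cup P_4$ forms the required hole with $P_3$. This proves~\eqref{goodhole}.

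\medskip
Let $F$ be the component of $G\setminus N[C]$ containing $P_1$, and let $Y$ be given by Lemma~\ref{hole}. Since $|Y|\le14$, the connected set $B(N[Y])$ meets both $N[P_1]$ and $N[P_3]$. It avoids $N(F)$, and $N[P_1]\subseteq F\cup N(F)$, so it is contained in $F$. But $F$ is disjoint from $N[P_3]$, a contradiction.
\end{proof}

\section{Bounding the number of edges}\label{sec:sparse}

The next theorem follows, with $c_1=2$, from the existence of bisimplicial vertices~\cite{bisimplicial}. To avoid that deep result, we use the classical fact that small separators force sparsity~\cite{LRT}.

\begin{theorem}\label{sparse}
There is a constant $c_1\ge1$ such that every $n$-vertex even-hole-free graph $G$ with $\omega(G)\le t$ has at most $c_1tn$ edges.
\end{theorem}

\begin{proof}
Fix $\theta_0\in(0,1)$ so small that, for each $\theta\in(0,\theta_0]$, some integer $r$ satisfies $10^4/\theta\le r\le\theta^{-4/3}$. Put $c_1=\theta_0^{-4}$. We prove by induction on $n\ge1$ that
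\[
|E(G)|\le \frac{c_1tn}{1+\theta},\qquad\text{where }\theta=(t/n)^{1/4}.
\]
If $n\le c_1t$, then $n(1+\theta)\le2c_1t$, and the bound follows from $|E(G)|\le n^2/2$. So assume that $\theta<\theta_0$, and take $r$ as above. Then $tr^3\le n$.

Let $U$ be the set of vertices of degree at least $2n/r$. By Lemma~\ref{c4}(i), any $r$ pairwise non-adjacent vertices of $U$ would have at least $2n-\binom r2t>n$ neighbors in total. So $\alpha(U)<r$, and Lemma~\ref{c4}(ii) gives $|U|\le\binom r2t\le n/r$. Apply Theorem~\ref{dom} to $G\setminus U$, with $W=V(G)\setminus U$, and add $U$ to the resulting separator. We obtain a set $S$ with
\[
|S|\le n/r+92(2n/r+1)\le277n/r\le\theta n/36
\]
such that each component of $G\setminus S$ has at most $n/2$ vertices.

Group these components into two sets $A_1,A_2$, each of size at most $2n/3$. Then $|A_i\cup S|\le3n/4$, and every edge lies in $A_1\cup S$ or in $A_2\cup S$. Since $(4/3)^{1/4}>1.07$, induction gives
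\[
|E(G)|\le\frac{c_1t(n+|S|)}{1+1.07\theta}\le\frac{c_1tn(1+\theta/36)}{1+1.07\theta}\le\frac{c_1tn}{1+\theta}.\qedhere
\]
\end{proof}

\section{Clique cutsets from odd paths}\label{sec:cliques}

A \emph{terminal set} of a graph $H$ is a set $Y$ of vertices of degree one such that every path of $H$ between two distinct vertices of $Y$ is odd. The two lemmas of this section are counterparts of Sections~4 and~8 of~\cite{TIIV}, and the first is also related to the three-in-a-tree theorem~\cite{three}. The proofs are short because terminals have degree one.

\begin{lemma}\label{three}
Let $\{y_1,y_2,y_3\}$ be a terminal set of size three in a connected even-hole-free graph $H$. Then there is a clique $K$ such that no component of $H\setminus K$ contains two of $y_1,y_2,y_3$.
\end{lemma}

\begin{proof}
Throughout the proof, $\{i,j,k\}=\{1,2,3\}$.

\sta{Let $Q$ be a path from $y_i$ to $y_j$. Then $y_k$ lies in a component $D$ of $H\setminus N[Q]$. Moreover, there is an edge $pq$ of $Q$ such that $N(u)\cap Q=\{p,q\}$ for every $u\in N(D)$.\label{oneedge}}

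Since $y_k$ has degree one, it is not in $Q$. Let $R$ be any path from $y_k$ to a vertex $u\in N(Q)$ such that $R\setminus u$ is disjoint from $N[Q]$. Let $p$ and $q$ be the first and last neighbors of $u$ in $Q$. The three paths
\[
Q,\qquad y_i\dd Q\dd p\dd u\dd R\dd y_k,\qquad y_j\dd Q\dd q\dd u\dd R\dd y_k
\]
are odd, and hence so is $p\dd Q\dd q$. If $p,q$ were non-adjacent, then $y_i\dd Q\dd p\dd u\dd q\dd Q\dd y_j$ would be an even path. So $u$ has exactly two neighbors in $Q$, and they are adjacent. In particular $u\ne y_k$. Thus $D$ exists, and each vertex of $N(D)$ attaches to an edge of $Q$.

Suppose that $u,u'\in N(D)$ attach to different edges $pq$ and $p'q'$. We may assume that $p,q,p',q'$ occur in this order on $Q$, possibly with $q=p'$. Let $U$ be a path from $u$ to $u'$ with interior in $D$. Both $Q$ and $y_i\dd Q\dd p\dd u\dd U\dd u'\dd q'\dd Q\dd y_j$ are odd paths, so $U$ has the same parity as $q\dd Q\dd p'$. Then $u\dd U\dd u'\dd p'\dd Q\dd q\dd u$ is an even hole. This proves~\eqref{oneedge}.

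\medskip
By~\eqref{oneedge} and connectivity, there are disjoint paths $L_1,L_2,L_3$, with $L_i$ from $y_i$ to a vertex $z_i$, such that the only edges between them are $z_1z_2,z_2z_3,z_3z_1$. Then $Q_k=L_i\cup L_j$ is a path from $y_i$ to $y_j$. Let $D_k$ be the component of $H\setminus N[Q_k]$ containing $y_k$, and put $S_k=N(D_k)$. Since $z_k\in S_k$, it follows from~\eqref{oneedge} that the neighbors in $Q_k$ of each vertex of $S_k$ are exactly $z_i$ and $z_j$.

\sta{The sets $S_1,S_2,S_3$ are pairwise complete.\label{complete}}

Let $u\in S_k$ and $u'\in S_i$. Extend $L_j$ through $u$ and then $D_k$ to a path $Q'$ from $y_j$ to $y_k$. Let $D'$ be the component of $H\setminus N[Q']$ containing $y_i$. The first vertex of $L_i$ in $N[Q']$ is $z_i$, and it is adjacent to $z_j$ and $u$. So by~\eqref{oneedge}, every vertex of $N(D')$ is adjacent to both $z_j$ and $u$.

Take a path from $y_i$ to $u'$ in $D_i\cup\{u'\}$. It meets $N[Q']$, because $u'$ is adjacent to $z_j$. Its first vertex in $N[Q']$ belongs to $N(D')$, and so is adjacent to $z_j$ and $u$. Since $z_j$ has no neighbor in $D_i$, this vertex is $u'$. This proves~\eqref{complete}.

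\medskip
As $H$ has no hole of length four, at most one of $S_1,S_2,S_3$ is not a clique. So we may assume that $K=S_1\cup S_2$ is a clique. For $i=1,2$, the set $S_i$ separates $y_i$ from the other two terminals, and so $K$ is as required.
\end{proof}

\begin{lemma}\label{few}
Let $H$ be an even-hole-free graph with $\omega(H)\le t$, and let $Y$ be a terminal set of $H$. Suppose that there are a vertex $b$ and, for each $y\in Y$, a path $P_y$ of length at least two from $y$ to $b$, such that these paths are pairwise disjoint apart from $b$. Then $|Y|\le6t$.
\end{lemma}

\begin{proof}
Choose $Y'\subseteq Y$ with $|Y'|\ge|Y|/2$ such that the paths $P_y$ with $y\in Y'$ all have the same parity. For $y\in Y'$ put $R_y=P_y\setminus b$, and let $H'$ be the subgraph induced by the union of these paths. There is an edge between any two of them, since otherwise $P_y\cup P_{y'}$ is an even path between two terminals. So $H'$ is connected, and $Y'$ is a terminal set of $H'$. We work in $H'$ from now on.

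Choose a minimal set $\beta\subseteq V(H')$ that meets every $R_y$ and is such that $N(F)$ is a clique for every component $F$ of $H'\setminus\beta$. Such a set exists, since $V(H')$ has both properties.

\sta{For every clique $K$, the graph $\beta\setminus K$ has at most one component.\label{atom}}

Suppose not; we may assume that $K\subseteq\beta$. Since the components of $H'\setminus\beta$ attach to cliques, distinct components of $\beta\setminus K$ lie in distinct components of $H'\setminus K$. Some component $D$ of $H'\setminus K$ contains all the paths $R_y$ that avoid $K$. Then $\beta'=K\cup(\beta\cap D)$ is a proper subset of $\beta$ that meets every $R_y$. Each component of $H'\setminus\beta'$ is a component of $H'\setminus\beta$ or of $H'\setminus K$, and so its neighborhood is a clique. This contradicts the minimality of $\beta$, and proves~\eqref{atom}.

\medskip
Let $w_y$ be the first vertex of $R_y$ in $\beta$, and let $L_y$ be the subpath of $R_y$ from $y$ to $w_y$. If $w_y$ and $w_{y'}$ are distinct and non-adjacent, then $L_y$ is anticomplete to $L_{y'}$. Indeed, an edge between these paths would put both $w_y$ and $w_{y'}$ in $N(F)$ for some component $F$ of $H'\setminus\beta$.

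Suppose that three of the vertices $w_y$ form a stable set. Then every clique $K$ misses two of the three corresponding paths $L_y$. By~\eqref{atom}, these two paths lie in the same component of $H'\setminus K$, contrary to Lemma~\ref{three}. So the distinct vertices $w_y$ $(y\in Y')$ include no stable set of size three. By Lemma~\ref{c4}(ii), $|Y'|\le3t$.
\end{proof}

\section{Separating two vertices when cliques are small}\label{sec:fans}

We now carry out the rounds described in Section~\ref{sec:outline}. Levels defined by degrees were used for this kind of problem in~\cite{TWIII} and in~\cite{TIIV}. Advancing from one vertex towards the other in logarithmically many rounds is in the spirit of~\cite{TIII}.

\begin{theorem}\label{fans}
Let $G$ be an $n$-vertex even-hole-free graph with $\omega(G)\le t$, and let $a,b$ be distinct non-adjacent vertices. Then there are at most $98c_1t^2\lceil\log n\rceil^2$ internally disjoint paths from $a$ to $b$.
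\end{theorem}

\begin{proof}
Put $d=c_1t$ and $\lambda=\lceil\log n\rceil$. By Theorem~\ref{sparse}, in each non-empty induced subgraph more than half of the vertices have degree at most $4d$. Give level $1$ to the vertices of degree at most $4d$ in $G$, delete them, give level $2$ to the vertices of degree at most $4d$ in what remains, and so on. Every vertex receives a level in $\{1,\dots,\lambda\}$, and has at most $4d$ neighbors whose level is at least its own.

Consider a set of paths of positive length that end at $b$ and are otherwise pairwise disjoint. Let $X$ be the set of their first vertices, and let $D$ be the set of all their other vertices, including $b$. We call the set of paths an \emph{odd fan} if
\begin{center}
every path between two distinct vertices of $X$ with interior in $D$ is odd.
\end{center}
Every subset of an odd fan is an odd fan. The \emph{height} of an odd fan is the largest level of a vertex in $X$.

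\sta{If there is an odd fan of size $k$ and height at most $h$, then there is an odd fan of size at least $k-k/(2\lambda)-49td\lambda$ whose first vertices all have level at most $h-1$.\label{round}}

Put $\Delta=4d\lambda$. The neighbors of $b$ in $X$ form a clique, since two non-adjacent ones would be joined by an even path through $b$. Also, $X$ spans at most $dk$ edges, so at most $2dk/\Delta=k/(2\lambda)$ of its vertices have more than $\Delta$ neighbors in $X$. Discard all paths that start at a vertex of either kind, and let $X$ and $D$ now refer to the remaining fan.

Say that $x\in X$ \emph{covers} a path $P$ of this fan if $x$ has a neighbor in $P\cap D$. Each $x$ covers its own path. Choose a stable set $Y\subseteq X$ that covers as many paths as possible, and subject to this is minimal.

We claim that $|Y|\le6t$. By minimality, each $y\in Y$ covers a path $P$ that no other vertex of $Y$ covers. Let $P_y$ consist of $y$ and the subpath of $P$ from the last neighbor of $y$ to $b$. The paths $P_y$ have length at least two and are pairwise disjoint apart from $b$. In the subgraph induced by their union, each $y\in Y$ has degree one and all vertices outside $Y$ belong to $D$. So $Y$ is a terminal set of this subgraph, and Lemma~\ref{few} proves the claim.

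The first vertex of an uncovered path has a neighbor in $Y$, since otherwise we could add it to $Y$. Hence at most $\Delta|Y|\le24td\lambda$ paths are uncovered, and we discard them. Shorten each remaining path so that it starts at its last vertex with a neighbor in $Y$. Let $X'$ be the set of new first vertices, and let $D'$ be the set of the other vertices of the shortened paths. Then $X'\subseteq D\setminus\{b\}$, $D'\subseteq D$, and $D'$ is anticomplete to $Y$. Each $u\in X'$ has exactly one neighbor $y(u)$ in $Y$, since two would be joined by an even path through $u$.

The shortened paths form an odd fan. To see this, let $Q$ be a path of length at least two between $u,v\in X'$ with interior in $D'$. If $y(u)=y(v)$, then this vertex forms a hole with $Q$. If not, then $y(u)\dd u\dd Q\dd v\dd y(v)$ is a path between two vertices of $X$ with interior in $D$. In both cases $\ell(Q)+2$ is odd, and so $Q$ is odd.

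Finally, discard each path whose first vertex $u$ has level at least that of $y(u)$. There are at most $4d|Y|\le24td$ such paths, and all remaining first vertices have level at most $h-1$. In total we have discarded at most $k/(2\lambda)+t+24td\lambda+24td$ paths. This proves~\eqref{round}.

\medskip
Take $k$ internally disjoint paths from $a$ to $b$, and delete $a$ from each. The result is an odd fan, since a path with non-empty interior in $D$ and ends in $X$ forms a hole with $a$. Its height is at most $\lambda$, so after $\lambda$ applications of~\eqref{round} the fan is empty. Therefore $k\le k/2+49td\lambda^2$, and so $k\le98c_1t^2\lambda^2$.
\end{proof}

\section{The proof of Theorem~\ref{pair}}\label{sec:pair}

The next lemma is a version of a theorem of Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue~\cite{KLSSX}, which plays the same role in~\cite{TIIV}; see~\cite{CEL} for a generalization. We include a direct proof by multiplicative weights.

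\begin{lemma}\label{weights}
Let $G$ be an $n$-vertex graph with no hole of length four, and put $\lambda=\lceil\log n\rceil$. Let $a,b$ be distinct non-adjacent vertices and let $k$ be a positive integer. Then either
\begin{itemize}\setlength\itemsep{0pt}
\item some induced subgraph $G'$ with $\omega(G')\le8\lambda+1$ contains $k$ internally disjoint paths from $a$ to $b$; or
\item some set $Z$ with $\alpha(Z)\le80k\lambda$ separates $a$ from $b$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Give each maximal clique of $G\setminus\{a,b\}$ weight $1$. By Lemma~\ref{c4}(iii), the total weight is at most $2^{2\lambda}$. Repeat the following step as long as possible, but at most $4k\lambda$ times: choose a path from $a$ to $b$ such that the maximal cliques meeting it carry at most a $1/(4k)$ fraction of the total weight, and double the weights of those cliques. The same path may be chosen more than once. Each step multiplies the total weight by at most $1+1/(4k)\le2^{1/(2k)}$, so the total never exceeds $2^{4\lambda}$.

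Suppose that all $4k\lambda$ steps are completed, and let $G'$ be induced by the union of the chosen paths. Each clique of $G\setminus\{a,b\}$ meets at most $4\lambda$ of these paths, and meets each in at most two vertices. So $\omega(G')\le8\lambda+1$. Moreover, each vertex other than $a,b$ lies on at most $4\lambda$ of the $4k\lambda$ paths, so at least $k$ vertices are needed to separate $a$ from $b$ in $G'$. Menger's theorem gives the first outcome.

Now suppose that the process stops early. Put $x(a)=x(b)=0$. For every other vertex $v$, let $x(v)$ be the fraction of the total weight carried by the maximal cliques containing $v$; thus $2^{-4\lambda}\le x(v)\le1$. The sum of $x$ over any stable set is at most $1$, and its sum over any path from $a$ to $b$ exceeds $1/(4k)$. Let $\delta(v)$ be the least sum of $x$ over a path from $a$ to $v$, ends included. For real $\rho$, define
\[
Z_\rho=\{v:\ \delta(v)-x(v)<\rho\le\delta(v)\}.
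\]
If $0<\rho\le1/(4k)$, then $Z_\rho$ separates $a$ from $b$. Indeed, it contains neither of them, and it contains the first vertex $v$ with $\delta(v)\ge\rho$ on each path from $a$ to $b$.

For $0\le j\le4\lambda$, let $V_j=\{v:2^{-j}\le x(v)<2^{1-j}\}$. Then $\alpha(V_j)\le2^j$. On $Z_\rho\cap V_j$ we have $\rho\le\delta<\rho+2^{1-j}$, and the values of $\delta$ at adjacent vertices of $V_j$ differ by less than $2^{1-j}$. So for each $\rho$, the sets $Z_{\rho+i2^{2-j}}\cap V_j$ $(i\in\mathbb Z)$ are pairwise anticomplete, and their stability numbers sum to at most $2^j$. Integrating over $0\le\rho<2^{2-j}$ gives $\int_{\mathbb R}\alpha(Z_\rho\cap V_j)\,d\rho\le4$. Summing over $j$, we obtain
\[
\int_{\mathbb R}\alpha(Z_\rho)\,d\rho\le4(4\lambda+1)\le20\lambda.
\]
Hence $\alpha(Z_\rho)\le80k\lambda$ for some $\rho\in(0,1/(4k)]$, and the second outcome holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
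Put $\lambda=\lceil\log n\rceil$, and apply Lemma~\ref{weights} with $k$ the least integer greater than $98c_1(8\lambda+1)^2\lambda^2$. Theorem~\ref{fans}, applied to $G'$, excludes the first outcome. The second gives a separator $Z$ with $\alpha(Z)\le80k\lambda=O(\log^5n)$.
\end{proof}

\section{From separators to tree decompositions}\label{sec:final}

It remains to combine Theorems~\ref{pair} and~\ref{dom}. Closely related arguments appear in~\cite{TWXV} and, in the more general form due to Hajebi and Spirkl, in~\cite{TIVIII}.

\begin{theorem}\label{balanced}
Let $G$ be an even-hole-free graph with $n\ge2$ vertices, and put $L=c_0\log^5n$. For every $W\subseteq V(G)$ there is a $W$-balanced set $Z$ with $\alpha(Z)\le92L+1$.
\end{theorem}

\begin{proof}
Call a vertex $v$ \emph{free} if there is a set $Z_v$ with $\alpha(Z_v)\le L$ and $v\notin Z_v\cup B(Z_v)$. In that case $B(Z_v)$ is disjoint from $N[v]$. By Theorem~\ref{pair}, at least one of any two non-adjacent vertices is free. So the vertices that are not free form a clique $K$.

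Apply Theorem~\ref{dom} to $G\setminus K$ and $W\setminus K$. We obtain a set $Y$ of at most $92$ free vertices such that $K\cup N[Y]$ is $W$-balanced in $G$. Put $Z=K\cup\bigcup_{y\in Y}Z_y$. Then $\alpha(Z)\le92L+1$. Since $B(Z)\subseteq B(Z_y)$ for each $y\in Y$, the set $B(Z)$ is disjoint from $K\cup N[Y]$. It is therefore empty.
\end{proof}

The passage from balanced separators to a tree decomposition is standard; see, for example,~\cite{TIII}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $s=92c_0\log^5n+1$. We show the following by induction on $|D|$.

\sta{If $D$ is non-empty and connected and $\alpha(N(D))\le4s+1$, then $N[D]$ has a tree decomposition in which every bag has stability number at most $5s+2$ and some bag contains $N(D)$.\label{recursion}}

Choose $v\in D$, put $U=N(D)\cup\{v\}$, and let $W$ be a maximum stable subset of $U$. Thus $|W|\le4s+2$. By Theorem~\ref{balanced}, there is a $W$-balanced set $Z$ with $\alpha(Z)\le s$.

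Let $D'$ be a component of $D\setminus(Z\cup\{v\})$, and let $F$ be the component of $G\setminus Z$ containing it. Any stable subset of $U\cap F$ remains stable when we add $W\setminus(F\cup Z)$. So by the maximality of $W$,
\[
\alpha(U\cap F)\le|W\cap F|+|W\cap Z|\le3s+1.
\]
Since $N(D')\subseteq(U\cap F)\cup Z$, we have $\alpha(N(D'))\le4s+1$, and the inductive hypothesis applies to $D'$. Create a node with bag $U\cup(Z\cap D)$. This bag has stability number at most $5s+2$ and contains $N(D')$ for every such $D'$. For each $D'$, join the new node to a node of the decomposition of $N[D']$ whose bag contains $N(D')$. This proves~\eqref{recursion}.

\medskip
Apply~\eqref{recursion} to each component of $G$, and join the resulting trees into one. Every bag has stability number at most $5s+2=O(\log^5n)$, as required.
\end{proof}

\end{document}
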